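\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\Omega_\text{p}}
\newcommand{\Od}{\Omega_\text{d}}
\newcommand{\gp}{\gamma_\text{p}}
\newcommand{\gd}{\gamma_\text{d}}

\begin{document}

\title{Ultracold dense samples of ground-state molecules\\
beyond the laser-noise limit of STIRAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a dense sample of Feshbach molecules can reach its
rovibrational and hyperfine ground state with a smaller error than any pulse
achieves for independent three-level molecules. Laser phase noise leaves the
same error in every molecule, and collective emission into an optical cavity
repairs it without measurement or feedback. For $N$ molecules with
cooperativity $C$, the noise limit of stimulated Raman adiabatic passage
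(STIRAP) falls by a factor $\sqrt{1+NC}$. We prove that this is optimal,
including the prefactor, in the limit of narrow laser lines. For demonstrated
RbCs lasers and a previously proposed cavity, the efficiency within our model
provably exceeds $99.8\%$.
\end{abstract}

\maketitle

Ultracold polar molecules combine long-range interactions with long-lived
internal states, which makes them attractive for quantum simulation and
computation \cite{Cornish}. Molecules assembled from atoms start in a weakly
bound Feshbach state and must be transferred optically to the ground state.
Every failure leaves a vacancy, so the transfer error limits the purity of the
many-body states that can be studied.

The standard method is stimulated Raman adiabatic passage (STIRAP). Following
work on KRb \cite{Ni}, Takekoshi {\em et al.}\ \cite{Takekoshi} used it to
prepare dense samples of $^{87}$Rb$^{133}$Cs in the rovibrational and
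hyperfine ground state with $90\%$ efficiency. Maddox {\em et al.}\
\cite{Maddox} reached $98.7(1)\%$ by cancelling fast laser phase noise, which
to our knowledge is the record for polar molecules. A fast pulse loses
molecules through the excited state, whereas a slow pulse gives the lasers time
to dephase. For excited-state decay rate $\Gamma$, two-photon linewidth $\gamma$
and Rabi frequency $\Omega$, the compromise leaves an error of order
$\sqrt{\Gamma\gamma}/\Omega$ \cite{Yatsenko,Maddox}.

A different route uses emission into a cavity \cite{Kampschulte}. Wellnitz
{\em et al.}\ \cite{Wellnitz} showed that $N$ molecules can emit collectively
into the ground state, with an error of about $\ln N/(NC)$ for single-molecule
cooperativity $C$; see also Ref.~\cite{Mok}. For $10^4$ RbCs molecules they
predict a yield of $98\%$ in the absence of trap loss. Here we use their
mechanism only to repair the errors of a coherent pulse. The result scales
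better than either method alone, and we prove that no other choice of laser and
cavity controls improves on it at leading order.

Each molecule has a Feshbach state $\ket i$, an excited state $\ket e$ and the
target hyperfine ground state $\ket g$. Spontaneous emission leads to an
uncoupled state $\ket x$. We write $\sigma_{\alpha\beta}=\ket\alpha\bra\beta$,
and $S_{\alpha\beta}$ for its sum over the molecules. Pump and dump lasers
drive $i\leftrightarrow e$ and $g\leftrightarrow e$. A cavity mode $f$,
spatially matched to the dump field, also couples to $g\leftrightarrow e$. For
uniform couplings and $\hbar=1$,
\begin{align}
H={}&\left(\tfrac12\Op S_{ei}+\tfrac12\Od S_{eg}+GS_{ge}f^\dagger
 +\text{H.c.}\right)\nonumber\\
&+\Delta S_{ee}+\delta S_{gg}+\delta_\text{c}f^\dagger f .
\end{align}
The laser phases diffuse independently, giving Lorentzian lines of full widths
$\gp$ and $\gd$, with $\gamma=\gp+\gd$. In the frame that follows these phases,
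\begin{align}
\dot\varrho={}&-i[H,\varrho]
+\Gamma\sum_j\mathcal D[\sigma_{xe}^{(j)}]\varrho
+\kappa\mathcal D[f]\varrho\nonumber\\
&+\gp\mathcal D[S_{ii}]\varrho+\gd\mathcal D[S_{gg}-f^\dagger f]\varrho ,
\label{master}
\end{align}
where $\mathcal D[X]\varrho=X\varrho X^\dagger-\{X^\dagger X,\varrho\}/2$.
Initially all molecules are in $\ket i$ and the cavity is empty.

A protocol is any predetermined time dependence of the detunings and complex
couplings, of any duration, with $|\Op|\le P$, $|\Od|\le D$ and $|G|\le G_0$.
Setting $G=0$ represents tuning the cavity far from resonance. The error
$\varepsilon$ is the final value of $1-\av{S_{gg}}/N$. We define
$C=4G_0^2/(\kappa\Gamma)$ and $K=1+NC$.

Our main result is that the infimum of $\varepsilon$ over all protocols equals
$[1+o(1)]\,\varepsilon_*$, where
\begin{gather}
\varepsilon_*=\frac{\varepsilon_0}{\sqrt{1+NC}},\label{main}\\
\varepsilon_0=\frac43\sqrt{\Gamma\gamma}
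\left(\frac1P+\frac1D-\frac1{\sqrt{P^2+D^2}}\right).\nonumber
\end{gather}
The limit is $\gamma K(1+\ln K)^2\to0$ at fixed $\Gamma$, $\kappa$, $P$ and
$D$. Subject to this condition, $N$ and $C$ may vary freely, so the gain is
unbounded. For $C=0$, Eq.~\eqref{main} gives the known STIRAP scaling with its
optimal constant. The ratio of $\varepsilon_*$ to $1/(NC)$, the error scale of
cavity emission alone, tends to zero in this limit. Complete proofs are in the
Supplemental Material.

The optimal protocol has two steps. The first is a far-detuned STIRAP with
$G=\delta=0$. We fix a small $\eta>0$, write $\Omega=\min(P,D)$, and let the
mixing angle $\theta$ run from $0$ to $\pi/2$ according to
\begin{align}
\dot\theta&=\tfrac12\Omega_0\sqrt{\gamma/(K\Gamma)}\,
 (\sin\theta\cos\theta+\eta),\nonumber\\
\Omega_0&=(1-\eta)\min(P/\sin\theta,\,D/\cos\theta).\label{schedule}
\end{align}
The detuning is $\Delta=\frac12\eta\Omega\sqrt{K\Gamma/\gamma}$ and the fields
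are
\begin{align}
\Op&=-\Omega_0\sin\theta-i\Omega_1\cos\theta,\nonumber\\
\Od&=\Omega_0\cos\theta-i\Omega_1\sin\theta,\label{fields}
\end{align}
with $\Omega_1=4\Delta\dot\theta/\Omega_0$. For $\eta\le1/2$ we have
$\Omega_1\le\eta\Omega$, so both amplitude limits are respected. The term
$\Omega_1$ is a shortcut to adiabaticity of the kind known for far-detuned
Raman transfer \cite{Du}. The large detuning keeps the amplitude that noise
removes from the dark state from scattering light. That amplitude ends in
$\ket i$ and is the same for every molecule.

In the second step the dump laser is off, the cavity is resonant, and a weak
resonant pump empties $\ket i$, as in Ref.~\cite{Wellnitz}. Nearly all
molecules are already in $\ket g$, so emission into the cavity is enhanced by a
factor of almost $N$ from the outset. Only about $1/K$ of the leftover molecules
are lost, as in the retrieval of a spin wave from a cavity memory
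\cite{Gorshkov}. To leading order the total error is at most
\begin{equation}
\int\left[\frac{4\Gamma\dot\theta^2}{\Omega_0^2}
+\frac\gamma K\sin^2\theta\cos^2\theta\right]dt .\label{budget}
\end{equation}
The sample thus behaves as if the lasers were $K$ times narrower.
Equation~\eqref{schedule} balances the two terms, in the spirit of earlier
optimizations of dissipative STIRAP \cite{Wang}.

A general protocol could leave the cavity on throughout, entangle the
molecules, or alternate many pulses and repairs. To cover all such cases we
follow the largest eigenvalue of the one-molecule density matrix. Laser noise
lowers it and coherent driving cannot change it. We show that, at leading order,
the cavity can raise it by at most $NC$ times the loss from the incoherent part
of the excited population. Together with the limits on the Rabi frequencies,
this gives the lower bound in Eq.~\eqref{main}. The argument uses neither a
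mean-field approximation nor elimination of the cavity.

For RbCs we take $\Gamma=2\pi\times35$~kHz, $P=2\pi\times1.17$~MHz,
$D=2\pi\times1.19$~MHz and $\gp=\gd=2\pi\times346$~Hz from Ref.~\cite{Maddox},
treating the lines as Lorentzian. This gives $\varepsilon_0=0.72\%$. Our lower
bound concerns a single excited level, but the construction works equally well
if the repair uses a second one. The level and cavity proposed in
Ref.~\cite{Wellnitz} have $C\approx0.04$, so that $K=401$ and
$\varepsilon_*=0.036\%$ for $N=10^4$. Because this is a leading-order value, we
also derive a bound that holds at finite linewidth. It shows that a square pulse
of about $80~\mu$s, followed by the repair, already gives $\varepsilon<0.2\%$.

These numbers are predictions of an idealized model; we report no experiment or
simulation. Only errors common to the whole sample are repaired, so the
couplings must be uniform. The repair takes several times $K\Gamma/|\Op|^2$, and
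we neglect trap loss during this time. We also omit magnetic-field noise and
phase noise pedestals, which both contribute to the measured error in
Ref.~\cite{Maddox}. Finally, neighboring excited hyperfine levels matter both at
large detuning and for the proposed repair level \cite{Takekoshi}, and an
experimental design would have to include them.

In conclusion, the laser-noise limit of STIRAP applies to independent molecules,
and a sample that shares a cavity mode can go below it by a factor
$\sqrt{1+NC}$. This factor is asymptotically optimal for Eq.~\eqref{master}. It
is obtained at fixed Rabi frequencies and linewidths, so it multiplies any gain
from better lasers.

It remains open whether forward scattering in an optically thick cloud can take
the place of the cavity, and how much of the gain survives with nonuniform
couplings.

\clearpage
\section{Supplemental Material}

\subsection{Noise statistics of the Raman step}

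For $G=0$ and given laser phases, the molecules evolve independently. Each is
either lost or in the unnormalized state $\psi=a\ket i+b\ket e+c\ket g$, with
$\|\psi\|\le1$. Writing $\gamma_i=\gp$ and $\gamma_g=\gd$, its It\^o equation is
\begin{align}
d\psi={}&-\left(iH_1+\tfrac12\Gamma\sigma_{ee}\right)\psi\,dt\nonumber\\
&-\sum_{\alpha=i,g}\sigma_{\alpha\alpha}\psi
\left(\tfrac12\gamma_\alpha dt+i\sqrt{\gamma_\alpha}\,dW_\alpha\right),
\label{ito}
\end{align}
where $H_1$ is the one-molecule Hamiltonian and the $W_\alpha$ are independent
Wiener processes. We denote noise averages by $\E$. After a pulse of length $T$
we let $\ket e$ decay. A molecule is then in $\ket i$ with probability
$u=|a(T)|^2$, and is lost with probability
\[
l=\Gamma\int_0^T|b|^2dt+|b(T)|^2 .
\]
Let $w=u+l=1-|c(T)|^2$, and let $w_0$ be its value without noise. We claim that,
for every pulse,
\begin{equation}
\E w^k\le(2k-1)!!\,m^k,\qquad m=w_0+\gamma T/4 .\label{moments}
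\end{equation}

To see this, let $\bra{\chi(t)}=\bra gU_0(T,t)$, where $U_0$ is the noise-free
propagator, a contraction. Put $F=\av{\chi|\psi}$ and $w(t)=1-|F|^2$, so that
$w(0)=w_0$ and $w(T)=w$. For each $\alpha$, split $F=F_1+F_2$ with
$F_1=\bra\chi\sigma_{\alpha\alpha}\ket\psi$. Noise $\alpha$ contributes
\[
\gamma_\alpha\text{Re}(F_1F_2^*)\,dt
-2\sqrt{\gamma_\alpha}\,\text{Im}(F_1F_2^*)\,dW_\alpha
\]
to $dw$. The Cauchy-Schwarz inequality gives $|F_1|+|F_2|\le1$. Hence
$|F_1F_2|\le1/4$ and $w\ge2|F_1F_2|(1-\cos\vartheta)$, where
$\vartheta=\arg F_1F_2^*$. Since $\sin^2\vartheta\le2(1-\cos\vartheta)$, we get
$4[\text{Im}(F_1F_2^*)]^2\le w$. Thus $w$ has drift at most $\gamma/4$ and
quadratic variation rate at most $\gamma w$, so
\[
\frac d{dt}\E w^k\le k(2k-1)\frac\gamma4\,\E w^{k-1}.
\]
Induction on $k$ proves Eq.~\eqref{moments}. Summing the exponential series
gives $\E e^{w/(4m)}\le\sqrt2$, and therefore
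\begin{equation}
\Pr(w>1/2)\le\sqrt2\,e^{-1/(8m)} .\label{tail}
\end{equation}

\subsection{Collective repair}

Given the noise history and the set of lost molecules, the survivors are in a
superposition of symmetric states $\ket{M,n}$, with $M$ molecules in $\ket i$
and $n$ in $\ket g$. We now set $\Od=0$, $G=G_0$, and all detunings to zero.
Then $S_{gg}-f^\dagger f$ commutes with $H$, and each jump operator changes it
by a fixed amount. Coherences between its eigenspaces, and the $\gd$ term, thus
have no effect on populations.

The accessible state space is finite, and without the pump every excitation
decays. Second-order perturbation theory in $\Op$ therefore becomes exact as
$\Op\to0$ on times of order $|\Op|^{-2}$ \cite{Reiter,Wellnitz}. The pump
couples $\ket0=\ket{M,n}$ to the symmetric state $\ket1$ with one excited
molecule, with matrix element $\omega=|\Op|\sqrt M/2$. The cavity couples
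$\ket1$ to $\ket2=f^\dagger\ket{M-1,n+1}$ with $G_n=G_0\sqrt{n+1}$. For
$\varrho_{00}=1$ the stationary coherences satisfy
\begin{align*}
\tfrac12(\Gamma+\gp)\varrho_{10}&=-i\omega-iG_n\varrho_{20},\\
\tfrac12(\kappa+\gp)\varrho_{20}&=-iG_n\varrho_{10},\\
\tfrac12(\Gamma+\kappa)\varrho_{21}&=-iG_n(\varrho_{11}-\varrho_{22})
 +i\omega\varrho_{20}.
\end{align*}
The total rate out of $\ket0$ is $R=2i\omega\varrho_{10}$, which is positive for
$M>0$. The photon emission rate is
$\Phi=\kappa\varrho_{22}=2iG_n\varrho_{21}$, and the loss rate is
$\Gamma\varrho_{11}=R-\Phi$. Substitution gives
\[
\frac{\Gamma+\kappa}{4G_n^2}\,\Phi=\frac{R-\Phi}\Gamma-\frac\Phi\kappa
+\frac R{\kappa+\gp}.
\]
Hence $\Phi/R=(1-\zeta)\pi_n$, where
\[
\pi_n=\frac{C(n+1)}{1+C(n+1)},\quad
\zeta=\frac{\gp\Gamma}{(\kappa+\gp)(\kappa+\Gamma)}\le\frac\gamma\kappa .
\]
Each event leads to $\ket{M-1,n+1}$ with this probability. Otherwise one
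molecule is lost and the rest are left in $\ket{M-1,n}$. If the repair uses a
second excited level, $C$ and $\zeta$ refer to that level.

Let $\mathcal H_n=\sum_{k=1}^n1/k$ and
\[
V(M,n)=(N/K)(\mathcal H_{n+M}-\mathcal H_n)+\zeta M .
\]
A success lowers $V$ by $\zeta+N/[K(n+1)]$. A loss lowers it by at least
$\zeta+1/K$, because $n+M\le N$. Since $\pi_n/(n+1)=C(1-\pi_n)$, the mean
decrease per event is at least $\zeta+(1-\zeta)(1-\pi_n)$, which is exactly the
loss probability. As $V(0,n)=0$, the initial value of $V$ bounds the mean number
of losses.

For a given noise history, $n$ and $n+M$ are initially binomial, with $N$ trials
and probabilities $1-w$ and $1-l$. Averaging
$\mathcal H_n=\int_0^1(1-z^n)\,dz/(1-z)$ shows that $\mathcal H_N-\mathcal H_n$
has mean $\sum_{k=1}^Nw^k/k$. Thus $\mathcal H_{n+M}-\mathcal H_n$ has mean
$\sum_{k=1}^N(w^k-l^k)/k$. For this noise history the total error, in the
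weak-pump limit, is at most
\begin{equation}
l+\zeta u+\frac1K\left(u+\sum_{k=2}^N\frac{w^k}k\right).\label{repair}
\end{equation}

\subsection{Error of the shaped pulses}

We fix $\eta$ and use Eqs.~\eqref{schedule} and \eqref{fields}. Constants in
$O(\cdot)$ do not depend on $N$, $C$ or $\gamma$. Both $T$ and $\Delta$ are fixed
multiples of $\sqrt{K/\gamma}$, and the fields are fixed Lipschitz functions of
$t/T$. With $\mu=\gamma T$ we have $1/T=O(\sqrt\gamma)$ and
$\mu(1+\ln K)\to0$. Both $1/T$ and $\mu/K$ are fixed multiples of
$\varepsilon_*$.

Let $\phi=a\ket i+c\ket g$, $\bra\Omega=\Op\bra i+\Od\bra g$, and
$y=b+\av{\Omega|\phi}/(2\Delta-i\Gamma)$. Equation~\eqref{ito} gives
\[
dy=-(i\Delta+\Gamma/2)\,y\,dt+\frac{d\av{\Omega|\phi}}{2\Delta-i\Gamma}.
\]
The drift of $\av{\Omega|\phi}$ is $O(1/T+|y|)$ and its noise coefficients are
$O(\sqrt\gamma)$. For large $T$ it follows that
\[
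\frac d{dt}\E|y|^2\le-\frac\Gamma2\,\E|y|^2+O(\gamma/T^2).
\]
Since $y(0)=O(1/T)$, the root-mean-square value $\|y\|_2$ is
$O(1/T)(e^{-\Gamma t/4}+\sqrt\gamma)$. Therefore
\begin{equation}
\int_0^T\!\|y\|_2\,dt=O(\sqrt\gamma),\quad
\int_0^T\!\|y\|_2^2\,dt=o(1/T).\label{ybounds}
\end{equation}

Apart from the noise terms and a drift $O(T^{-2}+|y|)$, the vector $\phi$
evolves under $H_\text{eff}=-\ket\Omega\bra\Omega/(4\Delta)$, with unitary
propagator $U$. Put $\ket\theta=\cos\theta\ket i+\sin\theta\ket g$ and
$\ket{\theta_\perp}=\partial_\theta\ket\theta$. Then
$\ket\Omega=\Omega_0\ket{\theta_\perp}+i\Omega_1\ket\theta$, so
\[
H_\text{eff}\ket\theta=i\dot\theta\ket{\theta_\perp}
-\frac{\Omega_1^2}{4\Delta}\ket\theta .
\]
Thus $\phi_0(t)=U(t,0)\ket i$ equals $\ket{\theta(t)}$ up to a phase. By
Duhamel's formula and Eq.~\eqref{ybounds},
\[
\phi(t)=\phi_0(t)-i\sum_\alpha\sqrt{\gamma_\alpha}\int_0^t
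U(t,t')\sigma_{\alpha\alpha}\phi(t')\,dW_\alpha
\]
up to a root-mean-square error $O(\mu+\sqrt\gamma)=o(\sqrt\mu)$. The It\^o
isometry gives $\|\phi-\phi_0\|_2=O(\sqrt\mu)$. Replacing $\phi$ by $\phi_0$
inside the integral therefore adds an error $O(\mu)$. Up to a phase,
$\bra iU(T,t)=\bra{\theta_\perp(t)}$, and
$|\bra{\theta_\perp}\sigma_{\alpha\alpha}\ket\theta|=\sin\theta\cos\theta$. Using
also $|\av{\Omega|\phi_0}|/(2\Delta)=2\dot\theta/\Omega_0$, we obtain
\begin{align*}
\E u&=\gamma\int_0^T\sin^2\theta\cos^2\theta\,dt+o(\mu),\\
\E l&=\int_0^T4\Gamma\dot\theta^2/\Omega_0^2\,dt+o(1/T).
\end{align*}

The same estimates without noise give $w_0=O(1/T)$, so $m=O(\mu)$. For $w\le1/2$
the sum in Eq.~\eqref{repair} is at most $w^2$. For $w>1/2$ we bound the error by
$1$. Equations~\eqref{moments} and \eqref{tail} then yield
\[
\varepsilon\le\E l+\frac{\E u}K+\frac\gamma\kappa\,\E u+\frac{3m^2}K
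+\sqrt2\,e^{-1/(8m)} .
\]
The last three terms are $o(\mu/K)$, because $\gamma K\to0$ and
$\mu(1+\ln K)\to0$. This proves Eq.~\eqref{budget}. With Eq.~\eqref{schedule},
that integral is at most
\[
\sqrt{\Gamma\gamma/K}\int_0^{\pi/2}
\frac{4(\sin\theta\cos\theta+\eta)}{\Omega_0}\,d\theta .
\]
We finally let $\eta\to0$ and substitute $z=\sin^2\theta$. The result is
$\int_0^1h(z)\,dz$, where
\begin{equation}
h(z)=2\sqrt{\frac{\Gamma\gamma}K}\,
\max\left(\frac{\sqrt{1-z}}D,\frac{\sqrt z}P\right).\label{h}
\end{equation}
The first entry is the larger one for $z<z_0=P^2/(P^2+D^2)$. Splitting the
integral at $z_0$ gives $\int_0^1h\,dz=\varepsilon_*$, which proves the upper
bound in Eq.~\eqref{main}.

\subsection{Lower bound for arbitrary controls}

Consider any protocol, and let $T$ now be its total duration. We may assume
$\varepsilon\le\varepsilon_*$, so that $K\varepsilon\to0$. All $o(1)$ terms below
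are uniform in time and in the protocol. The state is permutation invariant,
with one-molecule density matrix $\rho$. For an operator $X$ we write
$\|X\|=\av{X^\dagger X}^{1/2}$. The triangle inequality gives
\begin{equation}
\Big\|\sum_jX^{(j)}\Big\|\le N\,(\text{tr}\,\rho X^\dagger X)^{1/2}.
\label{triangle}
\end{equation}
The lost fraction is $\Gamma\int\rho_{ee}\,dt=\rho_{xx}(T)\le\varepsilon$.

We first bound the cavity field. Let $n_f=\av{f^\dagger f}/N$. The cavity moves
population between $\ket e$ and $\ket g$ at a rate of at most
\[
J=\frac{2G_0}N\|S_{ge}\|\,\|f\|
\le\tfrac12\kappa n_f+\tfrac12NC\Gamma\rho_{ee}.
\]
Integrating $\dot n_f\le J-\kappa n_f$ gives
\begin{equation}
n_f\le\frac{K\varepsilon}2,\quad \kappa\!\int\! n_f\,dt\le K\varepsilon,\quad
\int\! J\,dt\le K\varepsilon .\label{photons}
\end{equation}
The sum $\rho_{ee}+n_f$ starts at zero and grows no faster than $P+D$. The square
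of its maximum is therefore at most $2(P+D)$ times its integral, and that
integral is at most $\varepsilon/\Gamma+K\varepsilon/\kappa$. Hence
$\rho_{ee}=o(1)$.

Next let $\lambda=1-\nu$ be the largest eigenvalue of $\rho$, and consider times
at which $\lambda>1/2$. The eigenvalue is then simple. Its unit eigenvector
$\psi$ has no $\ket x$ component, since $\ket x$ has no coherence with the other
levels and $\rho_{xx}\le\varepsilon$. Define
\[
\Pi=\ket\psi\bra\psi,\quad Q=1-\Pi,\quad q_\alpha=|\av{\alpha|\psi}|^2,
\]
and $r=\bra eQ\rho Q\ket e$, so that $\rho_{ee}=\lambda q_e+r$. Also put
$\tilde f=f-\av f$ and $\xi=\av{\tilde f^\dagger\tilde f}/N\le n_f$. We bound the
derivative of $\lambda+\xi$ term by term, using
$\dot\lambda=\bra\psi\dot\rho\ket\psi$.

The laser couplings and detunings contribute nothing. Spontaneous emission
contributes $-\Gamma\lambda q_e$, and cavity decay contributes $-\kappa\xi$.

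Phase noise acts on $\rho$ as $\gamma_\alpha\mathcal D[\sigma_{\alpha\alpha}]$.
The part of $\sigma_{\alpha\alpha}\psi$ orthogonal to $\psi$ has squared norm
$q_\alpha(1-q_\alpha)\ge q_iq_g$, and $Q\rho Q\le\nu$. The contribution to
$\dot\lambda$ is thus at most $-(\lambda-\nu)\gamma q_iq_g$. The contribution to
$\dot\xi$ is $\gd|\av f|^2/N\le\gamma n_f$.

The cavity coupling contributes
\[
\frac2N\,\text{Im}\,G\Big\langle\tilde f^\dagger\sum_j
\big([\Pi,\sigma_{ge}]+\sigma_{ge}\big)^{(j)}\Big\rangle .
\]
The commutator comes from $\dot\lambda$, where $f$ may be replaced by $\tilde f$
because $\text{tr}\,\rho[\Pi,\sigma_{ge}]=0$. The other term comes from
$\dot\xi$. With $\bar\sigma=\bra\psi\sigma_{ge}\ket\psi$ we have the identity
\begin{gather*}
[\Pi,\sigma_{ge}]+\sigma_{ge}=\bar\sigma+2X,\\
X=(\Pi+\tfrac12Q)\sigma_{ge}Q-\tfrac12\bar\sigma Q .
\end{gather*}
The constant $\bar\sigma$ drops out since $\av{\tilde f}=0$. Moreover,
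\[
\text{tr}\,\rho X^\dagger X\le\big(\sqrt r+\tfrac12\sqrt{q_e\nu}\big)^2
\le r+2\sqrt\nu\,\rho_{ee}.
\]
By Eq.~\eqref{triangle}, cavity coupling and cavity decay together contribute at
most
\[
4G_0\sqrt{N\xi\,\text{tr}\,\rho X^\dagger X}-\kappa\xi
\le NC\Gamma\,\text{tr}\,\rho X^\dagger X .
\]
Collecting all terms gives the central inequality
\begin{align}
\frac d{dt}(\lambda+\xi)\le{}&-\Gamma\lambda q_e-(1-2\nu)\gamma q_iq_g
\nonumber\\
&+NC\Gamma\big(r+2\sqrt\nu\,\rho_{ee}\big)+\gamma n_f .\label{key}
\end{align}

At the end, $\lambda(T)\ge\rho_{gg}(T)=1-\varepsilon$. Integrating
Eq.~\eqref{key} from $t$ to $T$ and using Eq.~\eqref{photons} gives
$\nu(t)\le5K\varepsilon$ for $\gamma\le\kappa$, as long as $\lambda>1/2$ on
$[t,T]$. By continuity this bound holds on all of $[0,T]$, so $\nu=o(1)$. We now
integrate from $0$ to $T$, using $\lambda(0)=1$, $\xi(0)=0$ and
$\Gamma\int r\,dt\le\varepsilon-\Gamma\int\lambda q_e\,dt$. After division by
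$K$,
\begin{equation}
\int_0^T\Big(\Gamma\lambda q_e+\frac\gamma Kq_iq_g\Big)dt
\le[1+o(1)]\,\varepsilon .\label{cost}
\end{equation}

It remains to bound this integral from below. Let $p=\rho_{gg}$ and
$\bar p=1-\rho_{ii}$. Both run from $0$ to at least $1-\varepsilon$. The bounds
above show that $p$, $\bar p$, $q_g$ and $1-q_i$ differ by $o(1)$. We have
$\dot p\le D|\rho_{eg}|+J$ and $\dot{\bar p}\le P|\rho_{ei}|$. Inserting
$\rho=\lambda\Pi+Q\rho Q$ and applying the Cauchy-Schwarz inequality gives
\begin{align*}
\dot p&\le D\big(\sqrt{\lambda q_ep}+\sqrt{r\nu}\big)+J,\\
\dot{\bar p}&\le P\big(\sqrt{\lambda q_e(1-\bar p)}+\sqrt{r\nu}\big).
\end{align*}

Fix a small $\eta>0$. Let $I_1$ be the set of times with $\eta\le p\le z_0-\eta$,
and $I_2$ the set with $z_0\le\bar p\le1-\eta$. In our limit these sets are
eventually disjoint, and $q_iq_g$ is bounded away from zero on both. On $I_1$,
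Eq.~\eqref{h} and the inequality of arithmetic and geometric means give
\begin{align*}
h(p)\dot p\le{}&\Gamma\lambda q_e+\frac\gamma Kp(1-p)\\
&+\sqrt\nu\Big(\Gamma r+\frac\gamma K\Big)+h(p)J .
\end{align*}
On $I_2$ the same holds for $\bar p$, without the last term. On both sets the
terms proportional to $\gamma/K$ add up to $[1+o(1)]\gamma q_iq_g/K$. The term
$\sqrt\nu\,\Gamma r$ integrates to $o(\varepsilon)$. The term $hJ$ integrates to
$o(\varepsilon_*)$, by Eq.~\eqref{photons} and $h=O(\varepsilon_*)$. Integrating
over $I_1$ and $I_2$ and using Eq.~\eqref{cost}, we find
\[
\int_\eta^{z_0-\eta}h\,dz+\int_{z_0}^{1-\eta}h\,dz
\le\varepsilon+o(\varepsilon_*).
\]
The left side is $[1-O(\eta)]\,\varepsilon_*$. As $\eta$ is arbitrary,
$\varepsilon\ge[1-o(1)]\,\varepsilon_*$, which completes the proof of
Eq.~\eqref{main}.

\subsection{Square pulses at finite linewidth}

Take $\Op=\Od=\Omega$, $\delta=0$ and constant $\Delta>0$ in the Raman step. Let
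$v=\Omega/\sqrt2$, and let $s$ be the smaller root of
$v(1/s-s)=\Delta-i\Gamma/2$. We choose $T=\pi/(v\,\text{Re}\,s)$ and define
$\Gamma'=\Gamma/(1+|s|^2)-\gamma/4$. We assume $|s|^2\le1/2$ and
$\gamma\le\Gamma'$. The dark and bright amplitudes are $A=(a-c)/\sqrt2$ and
$B=(a+c)/\sqrt2$.

Without noise, $A$ is constant, while $Y=b+sB$ and $Z=B-sb$ obey
$\dot Y=-i(v/s)Y$ and $\dot Z=isvZ$. Thus $|Y|^2$ decays at the rate
$\Gamma/(1+|s|^2)$ from its initial value $|s|^2/2$. Also
$Z(T)=-e^{-\tau}/\sqrt2$ with $0\le\tau\le\Gamma T|s|^2/2$. Since
$B=(Z+sY)/(1+s^2)$,
\[
w_0\le2|1+c(T)|\le\frac{\tau+2|s|^2}{1-|s|^2}\le|s|^2(\Gamma T+4).
\]

With noise, $d\E|A|^2/dt=\frac14\gamma(\E|B|^2-\E|A|^2)$. Hence
$\E|A|^2\ge e^{-\gamma t/4}/2$ and $\E|B|^2\le1/2+\gamma T/8$. The noise adds at
most
\[
\gamma\big(|s|^2/2+|s|\,\|Y\|_2/\sqrt2\big)
\le\gamma\big(|s|^2+\E|Y|^2/4\big)
\]
to $d\E|Y|^2/dt$. Therefore $\E|Y|^2\le|s|^2$ and
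$\int\E|Y|^2dt\le|s|^2(1/2+\gamma T)/\Gamma'$. The triangle inequality for
$b=Y-sB$ now gives
\[
\frac{\E l}{|s|^2}\le4+\left[\sqrt{\Gamma T\Big(\frac12+\frac{\gamma T}8\Big)}
+\sqrt{\frac\Gamma{\Gamma'}\Big(\frac12+\gamma T\Big)}\right]^2 .
\]
The sum in Eq.~\eqref{repair} is at most $w^2\ln N$, so Eq.~\eqref{moments}
yields
\begin{equation}
\varepsilon\le\E l+\zeta m+\frac{m+3m^2\ln N}K .\label{explicit}
\end{equation}

For the RbCs parameters of the main text we choose $\Delta=2\pi\times110$~MHz.
Then $|s|^2=5.66\times10^{-5}$, $T=80.4~\mu$s, $\Gamma T=17.7$ and
$\gamma T=0.349$. These values give $\E l<1.15\times10^{-3}$ and $m<0.089$. The
cavity of Ref.~\cite{Wellnitz} has $\kappa=2\pi\times10.8$~MHz, so
$\zeta m<10^{-5}$. For $N=10^4$ and $K=401$, the last term of
Eq.~\eqref{explicit} is below $7.7\times10^{-4}$. The total is
$\varepsilon<2\times10^{-3}$.

\end{document}
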